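\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\restricts}{\mathbin{\upharpoonright}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cat}{{}^\frown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{On Separating Wholeness Axioms by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

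\begin{abstract}
We give a short proof of Jeon's theorem that $\ZFC+\WA_{n+1}$ proves $\Con(\ZFC+\WA_n)$ for every $n\ge 0$. The proof builds a model by compactness, treats all $n$ alike, and needs only $\Pi^j_{n+1}$-Induction on top of $\ZFC+\WA_n$. We also recover Jeon's results on finite axiomatizability.
\end{abstract}

\maketitle

\section{Introduction}

Kunen \cite{Kunen} refuted the existence of a nontrivial elementary embedding $j\colon V\to V$ by an argument that applies Replacement to a formula mentioning $j$. Corazza's Wholeness axiom $\WA$ \cite{Corazza2000} postulates such an embedding, but admits $j$ only into Separation. Hamkins \cite{Hamkins} divided $\WA$ into levels $\WA_n$ according to the complexity of the Separation allowed. He showed that $\ZFC+\WA_0$ is finitely axiomatizable and, if consistent, does not prove $\WA_1$. Jeon \cite{Jeon} then separated all the levels by consistency strength.

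Our purpose is to give a simpler proof of the first of the following two theorems of Jeon. We obtain the second along the way.

\begin{theorem*}[\ref{thm:main}]
Let $n\ge 0$. Then $\Con(\ZFC+\WA_n)$ is provable in $\ZFC+\WA_n+\Pi^j_{n+1}$-Induction, and therefore in $\ZFC+\WA_{n+1}$.
\end{theorem*}

\begin{theorem*}[\ref{prop:finite}, \ref{cor:notfinite}]
Each $\ZFC+\WA_n$ has a finite axiomatization, while $\ZFC+\WA$, if consistent, has none.
\end{theorem*}

Jeon's proof, which he credits in part to his referee, is proof-theoretic. He develops partial truth predicates and proves their compositional laws inside the theory, designs cut-free sequent calculi, and verifies their soundness by induction on derivations. For $n\ge 1$ the Separation rule produces formulas beyond the reach of the truth predicates used, and this calls for a further argument that substitutes sets for the eigenvariables of a derivation.

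Here is the idea of our proof. To build a model of a true sentence $\sigma$, choose witnesses for its existential quantifiers one at a time. If every subformula of $\sigma$ is $\Delta^j_{n+1}$, then $\Sigma^j_{n+1}$-Induction lets us make any finite number of choices, and compactness gives a model. We take for $\sigma$ a finite axiomatization of $\ZFC+\WA_n$. The only troublesome subformula is ``$b=\{x\in a\mid\phi(x)\}$'' for a $\Sigma^j_n$-formula $\phi$. It asserts $\forall x\in b\,\phi(x)$, and without Collection we cannot gather the witnesses for $\phi$ into a set. However, each witness lies in some $V_{j^k(\kappa)}$, where $\kappa$ is the critical point, and Separation suffices to gather the \emph{indices} $k$ into a function $b\to\omega$. This makes the subformula $\Delta^j_{n+1}$ (Lemma~\ref{lem:bounded}).

This estimate appears to be new. It allows us to drop the sequent calculi, the cut-free completeness theorem, the compositional laws for partial truth, the analysis of eigenvariables, and the separate treatment of $n=0$. The other ingredients are known, but we include their proofs. The facts about the critical sequence are Corazza's \cite{Corazza2006}, and the finite axiomatization is a shortened form of Jeon's. The model construction goes back to Skolem, Herbrand and G\"odel \cite{Godel}. Its use for deriving reflection from induction is familiar from Kripke's notion of fulfilment, developed by Quinsey \cite{Quinsey}; see Leivant \cite{Leivant} for the level-by-level connection between induction and reflection in arithmetic. Apart from textbook logic and set theory, we assume only Kunen's theorem.

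\section{Preliminaries}

We work in the language $\{\in,j\}$, where $j$ is a unary function symbol. The schemes of $\ZFC$ range over formulas without $j$. The numbers $n$ and $m$ are always standard, and so are formulas, unless we speak of their codes. Codes are natural numbers. The symbol $\vDash$ denotes the usual $\Delta_1$ satisfaction relation for set structures, and $s\cat x$ is the finite sequence $s$ extended by $x$.

\subsection{Formulas and axioms}
A formula is $\Delta^j_0=\Sigma^j_0=\Pi^j_0$ if all its quantifiers are bounded by terms $j^e(y)$. A $\Sigma^j_{n+1}$-formula has the form $\exists x\,\phi$ with $\phi$ in $\Pi^j_n$, and $\Pi^j_{n+1}$ is defined dually.

\begin{definition}
$\WA_n$ consists of the following axioms, and $\WA$ is the union of all $\WA_n$.
\begin{itemize}
\item Elementarity: $\forall\vec x\,[\phi(\vec x)\to\phi(j(\vec x))]$, for $\phi$ without $j$.
\item Critical Point: there is an ordinal $\kappa$ such that $\kappa\in j(\kappa)$ and $\forall\xi\in\kappa\,(j(\xi)=\xi)$.
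\item $\Sigma^j_n$-Separation: $\forall\vec p\,\forall a\,\exists b\,\forall x\,[x\in b\lr x\in a\land\phi(x,\vec p)]$, for $\phi$ in $\Sigma^j_n$.
\end{itemize}
\end{definition}

Let $T$ extend $\ZFC+\WA_0$. A formula is $\Sigma^j_n$ \emph{over} $T$ if $T$ proves it equivalent to a $\Sigma^j_n$-formula, in which $\omega$ and $V_\kappa$ may occur as parameters. The same goes for $\Pi^j_n$, and for $n\ge1$ a formula is $\Delta^j_n$ over $T$ if it is both. We omit $T$ when it is the theory in which we are working.

For $n\ge 1$, the $\Sigma^j_n$-formulas over $T$ are closed under $\land$, $\lor$, $\exists$ and substitution of terms, and dually for $\Pi^j_n$. This needs no Collection: like quantifiers are contracted by pairing, and the pairs are decoded in the bounded matrix. Thus $\Delta^j_{n+1}$ contains $\Sigma^j_n$ and is closed under Boolean combinations.

By $\Gamma$-Induction we mean induction on $\omega$ for $\Gamma$-formulas with parameters. It follows from $\Gamma$-Separation. Also, $\Sigma^j_n$-Induction and $\Pi^j_n$-Induction are equivalent, as in arithmetic \cite{Parsons}: if $\phi(k)$ holds at $0$, passes to successors and fails at $l$, then induction fails for $k\le l\to\lnot\phi(l-k)$.

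\subsection{The critical sequence}
Call $f$ a \emph{ladder} if it is a nonempty finite sequence such that $f(0)=V_\kappa$ and $f(i+1)=j(f(i))$ whenever $i+1$ is in its domain. This is a $\Delta^j_0$ condition. By ordinary induction, any two ladders agree on their common domain. We write $v=R_k$ for the $\Sigma^j_1$-formula saying that $f(k)=v$ for some ladder $f$. Every ladder can be extended by one step, so $\Sigma^j_1$-Induction implies that $R_k$ exists for all $k\in\omega$. In its absence, statements about $R_k$ refer to those $k$ for which $R_k$ exists.

We use Kunen's theorem in the following form \cite[Corollary 23.14]{Kanamori}: $\ZFC$ proves that for no ordinal $\lambda$ is there a nontrivial elementary embedding $V_{\lambda+2}\to V_{\lambda+2}$. The next proposition is due to Corazza \cite[\S8]{Corazza2006}.

\begin{proposition}[$\ZFC+\WA_0$]\label{prop:chain}\leavevmode
\begin{enumerate}
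\item For every nonempty set $a$, the map $j\restricts a$ is a set and an elementary embedding $(a,\in)\to(j(a),\in)$.
\item Each $R_k$ is a transitive model of $\ZFC$, and $R_k\prec R_l$ for $k\le l$.
\item Every set belongs to some $R_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Separate $j\restricts a$ from $a\times j(a)$. Since $j$ fixes $0$ and $\omega$ and commutes with the successor operation, $\kappa>\omega$. So $j$ fixes the codes of formulas, and $j(s)=j\circ s$ for every sequence $s$ of length at most $\omega$. Now apply Elementarity to the formula ``$(a,\in)\vDash e[s]$''.

(2) Elementarity gives $j(V_\alpha)=V_{j(\alpha)}$. The usual arguments about critical points \cite[\S5]{Kanamori}, applied to the set embedding $j\restricts V_{\kappa+\omega}$, show that $\kappa$ is inaccessible and that $j$ is the identity on $V_\kappa$. Hence $R_0\vDash\ZFC$, and $R_0\prec R_1$ by (1). Elementarity turns $R_i\prec R_{i+1}$ into $R_{i+1}\prec R_{i+2}$. Ordinary induction along a ladder now shows that its entries form an elementary chain of sets of the form $V_\alpha$.

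(3) Suppose that $x$ belongs to no $R_k$. Then every $R_k$ is a subset of $V_{\rank x}$, so every ladder belongs to $V_{\rank x+\omega}$. By $\Delta^j_0$-Separation the ladders form a set. Its union $g$ is a function with domain $\omega$, and $j(g)(k)=j(g(k))=g(k+1)$. So $j$ fixes $\bigcup\ran g$, which is $V_\lambda$ for some $\lambda>\kappa$. Then $j(\lambda)=\lambda$, and by (1) the map $j\restricts V_{\lambda+2}$ contradicts Kunen's theorem.
\end{proof}

\section{Finite axiomatizations}

Following \cite[\S3]{Jeon}, let $M_k$ be the expansion of $(R_k,\in)$ in which the symbol $j$ sends $x$ to $j(x)$ if $j(x)\in R_k$, and to $\varnothing$ otherwise. It is a set by Proposition~\ref{prop:chain}(1), and the formula $M=M_k$ is $\Sigma^j_1$.

Fix a finite set $\sfB$ of axioms of $\ZFC+\WA_0$ that proves the following finitely many sentences:
\begin{itemize}
\item the basic properties and recursion clauses for natural numbers, finite sequences, coded syntax (including the set of axioms of $\ZFC$) and $\vDash$;
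\item the set $\{x\in a\mid M\vDash e[s\cat x]\}$ exists for all $a$, $M$, $e$, $s$;
\item ladders exist, agree and can be extended, and $M_k$ exists whenever $R_k$ does;
\item Proposition~\ref{prop:chain}.
\end{itemize}

The first part of the next lemma is Tarski's elementary chain argument. The second is a special case of Jeon's reflection result in \cite[\S3]{Jeon}. Both are schemes, proved by induction on $\phi$ in the metatheory.

\begin{lemma}[$\sfB$]\label{lem:reflection}
Let $\vec x\in R_k$.
\begin{enumerate}
\item If $\phi$ does not contain $j$, then $\phi(\vec x)\lr R_k\vDash\phi[\vec x]$.
\item If $\phi$ is $\Delta^j_0$ with at most $d$ occurrences of $j$, then $\phi(\vec x)\lr M_{k+d}\vDash\phi[\vec x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The only nontrivial step is to reflect a true formula $\exists y\,\psi(\vec x,y)$. By Proposition~\ref{prop:chain}, it has a witness in some $R_l$ with $l\ge k$. It holds in $R_l$ by the induction hypothesis, and hence in $R_k\prec R_l$.

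(2) A term $j^e(x_i)$ with $e\le d$ has the same value in $V$ and in $M_{k+d}$, and this value belongs to $R_{k+e}$. This settles the atomic case, and connectives are immediate. A quantifier bounded by $j^e(x_i)$ ranges over the same subset of $R_{k+e}$ in both structures. Its scope has at most $d-e$ occurrences of $j$, so the induction hypothesis applies with $k+e$ and $d-e$ in place of $k$ and $d$.
\end{proof}

\begin{proposition}\label{prop:finite}
For each $n$, some finite conjunction $\sigma_n$ of axioms of $\ZFC+\WA_n$ implies all the axioms of $\ZFC+\WA_n$. Moreover, $\ZFC$ proves that $\sigma_n$ has this property.
\end{proposition}
\begin{proof}
Let $\sigma_0=\bigwedge\sfB$, and argue from $\sigma_0$ using Lemma~\ref{lem:reflection}. Each axiom of $\ZFC$ holds in $R_0$, hence in $V$. If $\phi$ does not contain $j$ and $\vec x\in R_k$, then Proposition~\ref{prop:chain}(1) gives
\[
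\phi(\vec x)\iff R_k\vDash\phi[\vec x]\iff R_{k+1}\vDash\phi[j(\vec x)]\iff\phi(j(\vec x)).
\]
If $\phi$ is $\Delta^j_0$ with $d$ occurrences of $j$ and $a,\vec p\in R_k$, then $\{x\in a\mid\phi(x,\vec p)\}$ is the set $\{x\in a\mid M_{k+d}\vDash\phi[x,\vec p]\}$. This proves the case $n=0$.

For $n\ge1$ we use a universal formula. Let $U_0(e,s)$ say that for some $k$ we have $s\in R_k$ and $M_{k+d}\vDash e[s]$, where $d$ is the number of occurrences of $j$ in the formula coded by $e$. This is $\Sigma^j_1$ over $\ZFC+\WA_0$. Put
\[
U_1(e,s)\equiv\exists y\,U_0(e,s\cat y),\qquad U_{n+1}(e,s)\equiv\exists y\,\lnot U_n(e,s\cat y)\quad(n\ge1),
\]
so that $U_n$ is $\Sigma^j_n$ for $n\ge 1$. Every $\Sigma^j_n$-formula $\phi(\vec x)$ is logically equivalent to one of the form $\exists y_1\lnot\exists y_2\cdots\lnot\exists y_n\,\delta(\vec x,\vec y)$ with $\delta$ in $\Delta^j_0$. By Lemma~\ref{lem:reflection}(2), $\sfB$ proves $\delta(\vec x,\vec y)\lr U_0(\code\delta,\langle\vec x,\vec y\rangle)$, and therefore
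\begin{equation}\label{eq:universal}
\phi(\vec x)\lr U_n(\code\delta,\langle\vec x\rangle).
\end{equation}
So over $\sfB$, all of $\Sigma^j_n$-Separation follows from Separation for the single formula $U_n(e,s\cat x)$ with parameters $e,s$. Let $\sigma_n$ be the conjunction of $\sfB$ with finitely many axioms of $\ZFC+\WA_n$ that prove this instance.

Once $\sigma_n$ is fixed, the above constructs a derivation of each axiom from $\sigma_n$ by primitive recursion on formulas. This syntactic argument can be carried out in $\ZFC$, which gives the last assertion.
\end{proof}

\section{The consistency proof}

\subsection{The complexity of the axioms}
The following lemma is our substitute for Collection.

\begin{lemma}[$\ZFC+\WA_n$]\label{lem:bounded}
If $\phi$ is $\Sigma^j_n$, then $\forall x\in a\,\phi$ is $\Delta^j_{n+1}$.
\end{lemma}
\begin{proof}
The formula is clearly $\Pi^j_{n+1}$. We show that it is $\Sigma^j_{n+1}$ by induction on $n$, the case $n=0$ being trivial. Let $n\ge1$ and $\phi\equiv\exists y\,\psi(x,y)$ with $\psi$ in $\Pi^j_{n-1}$, suppressing the other free variables. We claim that $\forall x\in a\,\exists y\,\psi(x,y)$ is equivalent to
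\begin{equation}\label{eq:indices}
\exists f\,\Bigl[f\colon a\to\omega\ \land\ \forall x\,\forall k\,\forall v\,\bigl(\langle x,k\rangle\in f\land v=R_k\ \to\ \exists y\in v\,\psi(x,y)\bigr)\Bigr].
\end{equation}
Since $n\ge1$, every $R_k$ exists, so \eqref{eq:indices} implies $\forall x\in a\,\exists y\,\psi(x,y)$. For the converse, use $\Sigma^j_n$-Separation to form
\[
S=\{\langle x,k\rangle\in a\times\omega\mid\exists v\,\exists y\,(v=R_k\land y\in v\land\psi(x,y))\}.
\]
By Proposition~\ref{prop:chain}(3), each $x\in a$ has some $k$ with $\langle x,k\rangle\in S$. Let $f(x)$ be the least one. Then $f$ witnesses \eqref{eq:indices}.

By the induction hypothesis, $\forall y\in v\,\lnot\psi$ is $\Sigma^j_n$, so $\exists y\in v\,\psi$ is $\Pi^j_n$. The antecedent in \eqref{eq:indices} is $\Sigma^j_1$. Hence the formula in square brackets is $\Pi^j_n$, and \eqref{eq:indices} is $\Sigma^j_{n+1}$.
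\end{proof}

\begin{definition}
A formula is \emph{$n$-tame over $T$} if all its subformulas, including itself, are $\Delta^j_{n+1}$ over $T$. Here bounded quantifiers are read as abbreviations.
\end{definition}

Every $\Sigma^j_n$-formula is $n$-tame, and tameness is preserved by Boolean combinations and substitution of terms. Note also that a formula whose universal closure is provable is trivially $\Delta^j_{n+1}$.

\begin{corollary}\label{cor:tame}
Every axiom of $\ZFC+\WA_n$ is $n$-tame over $\ZFC+\WA_n$. Hence so is $\sigma_n$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:reflection}(1), a formula $\phi(\vec x)$ without $j$ is equivalent to
\[
\exists k\,\exists v\,(v=R_k\land\vec x\in v\land v\vDash\phi[\vec x]),
\]
which is $\Sigma^j_1$. The same applies to $\lnot\phi$. So all formulas without $j$ are $n$-tame, including the axioms of $\ZFC$. An Elementarity axiom is the universal closure of a provable $n$-tame formula. Critical Point is provable, and its proper subformulas are bounded.

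In a Separation axiom, the subformulas containing the quantifier $\exists b$ are provable, and the formula $x\in b\lr x\in a\land\phi$ is $n$-tame. The remaining subformula $\forall x\,[x\in b\lr x\in a\land\phi]$ is equivalent to
\[
b\subseteq a\ \land\ \forall x\in a\,(\phi\to x\in b)\ \land\ \forall x\in b\,\phi.
\]
The first two conjuncts are $\Pi^j_n$, and the third is $\Delta^j_{n+1}$ by Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{A model of $\ZFC+\WA_n$}
It remains to show that true tame sentences have models.

\begin{proposition}\label{prop:model}
Let $T$ extend $\ZFC+\WA_0$, and let $\sigma$ be a sentence that is $n$-tame over $T$. Then $T+\Sigma^j_{n+1}$-Induction proves: if $\sigma$ holds, then $\sigma$ has a set model.
\end{proposition}
\begin{proof}
The usual conversion to prenex form preserves tameness. Indeed, up to logical equivalence and renaming of variables, each step creates only subformulas that are Boolean combinations of old ones. Conjoin the valid sentence $\forall x_1\exists y_1\,(y_1=j(x_1))$ to $\sigma$, convert, and add dummy quantifiers. We may then assume that
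\[
\sigma\equiv\forall x_1\exists y_1\cdots\forall x_r\exists y_r\,\mu,
\]
where $\mu$ is quantifier-free and has $y_1=j(x_1)$ as a conjunct. Let $\theta_s(x_1,y_1,\dots,x_s,y_s)$ be the result of deleting the first $s$ pairs of quantifiers, so that $\theta_0\equiv\sigma$ and $\theta_r\equiv\mu$. For $1\le s\le r$, tameness gives a $\Pi^j_n$-formula $\pi_s$ such that $T$ proves $\theta_s\lr\exists z\,\pi_s$.

Now work in $T+\Sigma^j_{n+1}$-Induction and assume $\sigma$. For $u=\langle u_1,\dots,u_s\rangle\in\omega^s$ with $1\le s\le r$, let $\#u=2^{u_1+1}3^{u_2+1}\cdots$ be its prime power code. It exceeds the entries of $u$ and the codes of its proper initial segments. For a sequence $a$ of length greater than $\#u$, put
\[
a[u]=(a_{u_1},\,a_{\#\langle u_1\rangle},\ a_{u_2},\,a_{\#\langle u_1,u_2\rangle},\ \dots,\ a_{u_s},\,a_{\#u}),
\]
and let $a[\varnothing]$ be the empty tuple. We intend $a_{\#u}$ to be the witness for $y_s$ when $x_1,\dots,x_s$ take the values $a_{u_1},\dots,a_{u_s}$. Call a pair $(a,w)$ of sequences of length $k\in\omega$ \emph{good} if
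\[
\pi_s(a[u],w_{\#u})\quad\text{for all $1\le s\le r$ and $u\in\omega^s$ with $\#u<k$.}
\]
Since $r$ is standard, this is a finite conjunction of $\Pi^j_n$-formulas preceded by bounded universal quantifiers, with the function $\#$ as a parameter. So ``there is a good pair of length $k$'' is $\Sigma^j_{n+1}$.

We prove this statement by induction on $k$. The pair of empty sequences is good. Let $(a,w)$ be good of length $k$. If $k$ is not of the form $\#u$, extend $a$ and $w$ arbitrarily. Otherwise $k=\#(t\cat i)$ for a unique $t\in\omega^{s-1}$ and $i<k$. Then $\theta_{s-1}(a[t])$ holds, by $\sigma$ if $s=1$ and by goodness if $s>1$. Since $\theta_{s-1}\equiv\forall x_s\exists y_s\,\theta_s$, there are $y$ and $z$ with $\pi_s(a[t],a_i,y,z)$. The pair $(a\cat y,w\cat z)$ is good, which completes the induction.

Take new constants $c=\langle c_i\mid i\in\omega\rangle$, and consider the set of coded sentences
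\[
H=\{\mu(c[u])\mid u\in\omega^r\}.
\]
Given $k$, take a good pair $(a,w)$ of length $k$ and some $l$ with $a\in R_l$. Let $d$ be the number of occurrences of $j$ in $\mu$. For $u\in\omega^r$ with $\#u<k$, the formula $\mu(a[u])$ is true, so it holds in $M_{l+d}$ by Lemma~\ref{lem:reflection}(2). Thus every finite subset of $H$ has a set model. By the compactness theorem, $H$ has a set model $N$.

Let $C\subseteq N$ be the set of values of the constants. It is closed under the interpretation of $j$, because $H$ implies $c_{\#\langle i\rangle}=j(c_i)$. So $C$ is a substructure of $N$, and it satisfies the quantifier-free theory $H$. Every element of $C$ is named by some $c_i$, and $c[u\cat i]=(c[u],c_i,c_{\#(u\cat i)})$. Downward induction on $s\le r$ therefore gives $C\vDash\theta_s(c[u])$ for all $u\in\omega^s$. For $s=0$ this says $C\vDash\sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
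Let $n\ge 0$. Then $\Con(\ZFC+\WA_n)$ is provable in $\ZFC+\WA_n+\Pi^j_{n+1}$-Induction, and therefore in $\ZFC+\WA_{n+1}$.
\end{theorem}
\begin{proof}
Both theories prove $\ZFC+\WA_n$ and $\Sigma^j_{n+1}$-Induction. By Corollary~\ref{cor:tame} and Proposition~\ref{prop:model}, they prove that $\sigma_n$ has a set model. By Proposition~\ref{prop:finite}, they prove that this model satisfies $\ZFC+\WA_n$.
\end{proof}

\begin{corollary}\label{cor:notfinite}
If $\ZFC+\WA$ is consistent, then it has no finite axiomatization.
\end{corollary}
\begin{proof}
A finite axiomatization would be provable in some $\ZFC+\WA_n$. That theory would then prove $\WA_{n+1}$, and hence its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\subsection{Induction and soundness}
Nothing in this subsection is needed for the main theorems. We first note that Proposition~\ref{prop:model} also gives Jeon's separation of the Induction schemes.

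\begin{corollary}
For $m\ge n$, the theory $\ZFC+\WA_n+\Pi^j_{m+1}$-Induction proves the consistency of $T=\ZFC+\WA_n+\Pi^j_m$-Induction.
\end{corollary}
\begin{proof}
The case $m=n$ is Theorem~\ref{thm:main}, so let $m>n$. Over $\ZFC+\WA_n$, the theory $T$ is axiomatized by the universal closures of the formulas
\[
\exists k\,\bigl[l\in\omega\land\phi(0)\land\lnot\phi(l)\ \to\ k\in\omega\land\phi(k)\land\lnot\phi(k+1)\bigr],
\]
where $\phi$ is $\Sigma^j_m$, and $\phi(0)$ and $\phi(k+1)$ are written as $\Sigma^j_m$-formulas. These axioms are $m$-tame over $T$, since the formula in brackets is $m$-tame and the larger subformulas are provable. Together with $\sigma_n$, finitely many of them yield induction for $U_m(e,s\cat k)$, and hence all of $T$ by \eqref{eq:universal}. So $T$ is axiomatized by one $m$-tame sentence, provably in $\ZFC$. Apply Proposition~\ref{prop:model} with $m$ in place of $n$.
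\end{proof}

\begin{remark}
Let $\tau$ be a sentence that is $n$-tame over $\ZFC+\WA_n$, such as a Boolean combination of $\Sigma^j_n$-sentences and sentences without $j$. Applying Proposition~\ref{prop:model} to $\sigma_n\land\lnot\tau$, we see that $\ZFC+\WA_n+\Pi^j_{n+1}$-Induction proves ``if $\ZFC+\WA_n\vdash\tau$, then $\tau$''. This is a sentence-by-sentence counterpart of the soundness statements that \cite{Jeon} formulates with truth predicates.
\end{remark}

\end{document}
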